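\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Coro}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\Bbbk}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\sS}{\mathcal S}
\newcommand{\sA}{\mathcal A}
\newcommand{\sD}{\mathcal D}
\newcommand{\sH}{\mathcal H}
\newcommand{\sX}{\mathcal X}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\bu}{\mathbf u}
\newcommand{\ba}{\mathbf a}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\gl}{\mathfrak{gl}}

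\begin{document}
\title{Presenting double affine Schur algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a presentation of the double affine Schur algebra $\sS(n,r)$ for all $n,r\ge1$. It is valid over $\Z[q^{\pm1},t^{\pm1}]$, and hence at all values of the parameters. The case $n=1$ is the spherical double affine Hecke algebra of $GL_r$. Under an explicit condition on $q$ and $t$, we also prove that quantum toroidal $\gl_n$ maps onto $\sS(n,r)$, and that the kernel is generated by explicit elements of the Cartan subalgebra.
\end{abstract}

\maketitle

\section{Introduction}

Beilinson, Lusztig and MacPherson \cite{BLM} reconstructed quantum $\gl_n$ from its quotients, the $q$-Schur algebras. Conversely, one may ask which relations must be added to the quantum group to obtain one of these quotients. Doty and Giaquinto \cite{DG} showed that relations in the Cartan subalgebra suffice.

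In the affine case the difficulty depends on how $n$ compares with $r$. Affine quantum Schur algebras were presented in \cite{DGr,Mc} for $n>r$ and in \cite{DDF} for $n=r$. Their degenerate analogues were presented in \cite{BI} for $n>r$. Fu and Liu \cite{FL} treated the classical affine Schur algebra for all $n$ and $r$. Their extra relations lie in the loop Cartan subalgebra. They say that, on a weight $\mu$, the $i$-th diagonal loop elements behave as power sums in $\mu_i$ variables.

The double affine Schur algebra $\sS(n,r)$ is obtained by replacing the affine Hecke algebra with Cherednik's double affine Hecke algebra. Varagnolo and Vasserot \cite{VV} related it to the quantum toroidal algebra, and proved an equivalence of module categories when $n$ is large compared with $r$. At the other extreme, $\sS(1,r)$ is the spherical double affine Hecke algebra. Schiffmann and Vasserot \cite{SV} showed that it is a quotient of the elliptic Hall algebra, and Di Francesco and Kedem \cite{DK} found relations in the kernel. We know of no earlier determination of these kernels for general $n\le r$.

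We solve the presentation problem for all $n$ and $r$, in two forms. Theorem \ref{main} presents $\sS(n,r)$ over $\Z[q^{\pm1},t^{\pm1}]$, with no inversion of quantum integers. It therefore applies over every commutative ring, including at roots of unity. Theorem \ref{toroidal} concerns a field in which
\begin{equation}\label{star}
t^a(qt^{-n})^b\ne1\qquad\text{for all }(a,b)\in\N^2\setminus\{(0,0)\}.
\end{equation}
It states that quantum toroidal $\gl_n$ maps onto $\sS(n,r)$, and that the kernel is generated by the weight relations together with
$$P_i^+(v)1_\mu=a_{i,\mu_i}v^{\mu_i}P_i^-(v^{-1})1_\mu .$$
Here $P_i^+(v)=\sum_m a_{i,m}v^m$ and $P_i^-(v)$ are the Cartan currents. This is the quantum toroidal counterpart of the theorem of Fu and Liu. For $n=1$ it determines the kernel of the Schiffmann--Vasserot map.

The quadratic relations in Theorem \ref{main} are identities between explicit rational functions and do not depend on $r$. We obtain a sufficient list of them by a recursion rather than by a closed formula. The positive part of the toroidal algebra is defined as a shuffle algebra. For generic parameters it has the usual Drinfeld--Serre presentation; see Remark \ref{serre}.

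Several ideas come from earlier work. Our generators are double affine versions of the semisimple generators of \cite{DDF,DF}. For $n=1$ they are dressed Macdonald operators, that is, minuscule monopole operators, and generation by such operators is known from the theory of Coulomb branches \cite{BFN,We,FT}. Filtering a shuffle algebra by residues along strings goes back to Feigin and Odesskii; see \cite{FHHSY,Ne}. Maps from shuffle algebras to difference operators appear in \cite{FT,JN}, and kernels generated by Cartan elements were conjectured for Coulomb branches of finite type in \cite{FT}. Our contribution is the completeness of the relations.

The paper is arranged as follows. In \S2 we realize $\sS(n,r)$ as an algebra of periodic matrices. In \S3 we derive a multiplication formula and construct a basis. In \S4 we define an algebra $\bT(n,r)$ by generators and relations, and in \S5 we identify it with $\sS(n,r)$. The quantum toroidal algebra is treated in \S6.

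\section{The double affine Schur algebra $\sS(n,r)$}

Fix $n,r\ge1$. Let $\sZ=\Z[q^{\pm1},t^{\pm1}]$ and $R=\sZ[y_1^{\pm1},\dots,y_r^{\pm1}]$, and let $\F$ be the fraction field of $R$. Define $y_j$ for all $j\in\Z$ by $y_{j+r}=qy_j$. Let $W$ be the group of bijections $w$ of $\Z$ with $w(j+r)=w(j)+r$. It acts on $\F$ by $w(y_j)=y_{w(j)}$. It is generated by the simple reflections $s_j$ and by $\pi:j\mapsto j+1$. Products over pairs $(j,l)\in\Z^2$ are always taken modulo $(r,r)$. Put
$$\om(x)=\frac{1-tx}{1-x},\qquad \om(Z/Z')=\prod_{z\in Z,\,z'\in Z'}\om(z/z').$$

The double affine Hecke algebra $\sH$ is the subalgebra of $\F\rtimes W$ generated by $R$, $\pi^{\pm1}$ and the elements $T_j=(1+s_j)\om(y_j/y_{j+1})-1$. The $T_j$ satisfy the braid relations and $(T_j+1)(T_j-t)=0$. The elements $T_w$ ($w\in W$) form a basis of $\sH$ as a left $R$-module, and
\begin{equation}\label{Tw}
T_w\in\Omega_w\,w+\sum_{w'<w}\F\,w',\qquad
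\Omega_w=\prod_{j>l,\ w^{-1}(j)<w^{-1}(l)}\om(y_j/y_l).
\end{equation}
For these facts and for \eqref{xc} below, see \cite{Ch,GKV,Mac}.

Let $\sX$ be the set of sequences $c=(c_j)_{j\in\Z}$ of integers with $c_{j+r}=c_j+n$. We think of $c_j$ as the position of the variable $y_j$, and put $Y_i(c)=\{y_j\mid c_j=i\}$. The group $W$ acts on $\sX$ by $(wc)_j=c_{w^{-1}(j)}$, with finite stabilizers $W_c$. The weight of $c$ is $\mu=(|Y_i(c)|)_i$. Elements of $\N^n$ are extended $n$-periodically, and $|\mu|=\mu_1+\dots+\mu_n$.

The weight identifies the $W$-orbits on $\sX$ with $\Lambda(n,r)=\{\mu\in\N^n\mid|\mu|=r\}$. Each orbit contains a weakly increasing sequence $c^\mu$, unique up to a power of $\pi$. For weakly increasing $c$, put $\Delta_c=\prod_{j<l,\,c_j=c_l}\om(y_j/y_l)$. Then
\begin{equation}\label{xc}
x_c:=\sum_{w\in W_c}T_w=\Big(\sum_{w\in W_c}w\Big)\Delta_c,\qquad
\sum_{w\in W_c}w(\Delta_c)=p_c:=\sum_{w\in W_c}t^{\ell(w)}.
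\end{equation}
Moreover $x_c^2=p_cx_c$, and $x_c$ commutes with $R^{W_c}$. Write $x_\mu=x_{c^\mu}$. The \emph{double affine Schur algebra} is
$$\sS=\sS(n,r)=\operatorname{End}_{\sH}\Big(\bigoplus_{\mu\in\Lambda(n,r)}x_\mu\sH\Big).$$
For a commutative $\sZ$-algebra $\kk$ we put $\sS(n,r)_\kk=\sS\otimes_\sZ\kk$.

The $W$-orbits $A$ on $\sX\times\sX$ correspond to the periodic matrices that index the standard basis of the affine Schur algebra, by $a_{i,k}=|\{j\mid c_j=i,\ c'_j=k\}|$. Let $\sD$ be the algebra, under matrix multiplication, of all functions $D:\sX\times\sX\to\F$ which satisfy $D(wc,wc')=w(D(c,c'))$ and are supported on finitely many orbits. For weakly increasing $c,c'$ put
$$h_D(c,c')=\sum_{w\in W}D(c,wc')\,w\,\Delta_{c'}\in\F\rtimes W.$$

\begin{Lem}\label{model}
The algebra $\sS$ is isomorphic to the subalgebra of all $D\in\sD$ such that $h_D(c,c')\in x_c\sH\cap\sH x_{c'}$ for all weakly increasing $c,c'$.
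\end{Lem}
\begin{proof}
The algebra $\sH$ is free as a right module over each finite parabolic Hecke subalgebra. Hence $\phi\mapsto h=\phi(x_\mu)$ identifies $\operatorname{Hom}_\sH(x_\mu\sH,x_\la\sH)$ with $x_\la\sH\cap\sH x_\mu$. By \eqref{xc}, the element $h\Delta_{c^\mu}^{-1}$ is invariant under $W_{c^\la}$ on the left and under $W_{c^\mu}$ on the right. So $h=h_D(c^\la,c^\mu)$ for a unique $D$ supported on pairs of weights $(\la,\mu)$.

The map $\phi$ is left multiplication by $\sum_wD(c^\la,wc^\mu)w$, where $w$ runs over representatives of $W/W_{c^\mu}$. Thus composition corresponds to matrix multiplication. Finally, $h_D(\pi c,c')=\pi h_D(c,c')$ and $h_D(c,\pi c')=h_D(c,c')\pi^{-1}$, so the choice of the $c^\mu$ does not matter.
\end{proof}

From now on we regard $\sS$ as a subalgebra of $\sD$. For $(c,c')\in A$ put
$$\Pi(c,c')=\prod_{c'_j<c'_l,\ c_j\ge c_l}\om(y_j/y_l),\qquad
N(A)=\sum_{j=1}^r(c_j-c'_j)^2,\qquad R_A=R^{W_c\cap W_{c'}}.$$
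If the sequence $k\mapsto c^k_l-c^k_j$ is monotone for all $j,l$, then
\begin{equation}\label{mono}
\Pi(c^p,c^0)=\Pi(c^p,c^{p-1})\cdots\Pi(c^1,c^0).
\end{equation}
Indeed, a monotone sequence passes from positive to nonpositive values at most once.

\begin{Lem}\label{lead}
Let $D\in\sS$, and suppose that $N(B)\le N(A)$ for every orbit $B$ in the support of $D$. Then $D(c,c')\in R_A\,\Pi(c,c')$ for $(c,c')\in A$.
\end{Lem}
\begin{proof}
We may take $c=c^\la$ and $c'=wc^\mu$, with $w$ the longest element of its double coset.

We first compare $N$ with the Bruhat order. Let $\sigma=(j\ l)$ be a reflection with $j<l$ and $\sigma w'>w'$, and put $d=w'c^\mu$. Then $c_j\le c_l$ and $d_j\le d_l$. Replacing $(c,d)$ by $(c,\sigma d)$ increases $N$ by $2(c_l-c_j)(d_l-d_j)$, and if this number is zero then the orbit is unchanged. It follows that $N$ is larger than $N(A)$ at $(c,w'c^\mu)$ for every $w'>w$.

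Write $h_D(c^\la,c^\mu)=\sum f_{w'}T_{w'}$ with $f_{w'}\in R$. By \eqref{Tw} and the hypothesis, $f_{w'}=0$ for all $w'>w$. Comparing coefficients of $w$ gives
$$D(c,c')\,w(\Delta_{c^\mu})=f_w\Omega_w.$$
Since $w$ is longest, a pair with $w^{-1}(j)<w^{-1}(l)$ has $j>l$ exactly when either $c'_j=c'_l$, or $c'_j<c'_l$ and $c_j\ge c_l$. Hence $\Omega_w=w(\Delta_{c^\mu})\Pi(c,c')$, and $D(c,c')=f_w\Pi(c,c')$. Both $D(c,c')$ and $\Pi(c,c')$ are invariant under $W_c\cap W_{c'}$, so $f_w\in R_A$.
\end{proof}

\begin{Lem}\label{closed}
Suppose that $A$ contains a pair $(c,c')$ of weakly increasing sequences, and let $f\in R_A$. Then the element of $\sD$ supported on $A$ with value $f\,\Pi(c,c')$ at $(c,c')$ lies in $\sS$.
\end{Lem}
\begin{proof}
Let $x_0$ and $p_0$ be the analogues of $x_c$ and $p_c$ for the parabolic subgroup $W_0=W_c\cap W_{c'}$. Write $x_c=x'x_0$ and $x_{c'}=x_0x''$. Then $h=x'fx_{c'}=x_cfx''$ lies in $x_c\sH\cap\sH x_{c'}$, and $p_0h=x_cfx_{c'}$. We have $\sum_{w\in W_0}w(\Delta_c)=p_0\Pi(c,c')$. So \eqref{xc} gives
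$$h=\sum_{w\in W_c/W_0}w\big(f\,\Pi(c,c')\big)\,w\,\Big(\sum_{w'\in W_{c'}}w'\Big)\Delta_{c'}.$$
This is $h_D(c,c')$ for the element $D$ in the statement.
\end{proof}

\section{Multiplication formulas in double affine Schur algebras}

A \emph{coloured set} $Z$ of degree $\al\in\N^n$ is a family of sets $Z_i$ of $\al_i$ variables, for $i\in\Z$, with $Z_{i+n}=qZ_i$. We call $i$ the colour of the variables in $Z_i$. Let $R_\al$ be the ring of Laurent polynomials over $\sZ$ in $Z_1,\dots,Z_n$ which are symmetric in each $Z_i$. Write $Z_i(v)=\prod_{z\in Z_i}(1-zv)$. The ring $R_\al$ is the polynomial ring in the nonconstant coefficients of $Z_1(v),\dots,Z_n(v)$, with the top coefficients inverted.

By Lemma \ref{closed}, $\sS$ contains the algebra of diagonal matrices
$$\Gamma=\bigoplus_{\mu\in\Lambda(n,r)}R_\mu .$$
Let $1_\mu$ be the identity of $R_\mu$, and put $P_i(v)=\sum_\mu Y_i(v)1_\mu$.

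Call $(c,c')$ a \emph{step} if $c_j-c'_j\in\{0,1\}$ for all $j$. The variables that move and the variables that stay form coloured sets
$$Z_i=\{y_j\mid c'_j=i,\ c_j=i+1\},\qquad V_i=\{y_j\mid c'_j=c_j=i\},$$
and
\begin{equation}\label{step}
\Pi(c,c')=\prod_{i=1}^n\om(Z_i/V_{i+1}).
\end{equation}
For $f\in R_\al$, let $u_\al(f)\in\sD$ have the value $f(Z)\Pi(c,c')$ on the steps for which $Z$ has degree $\al$, and the value $0$ elsewhere. By Lemma \ref{closed}, $u_\al(f)\in\sS$. The element $\rho=\sum_\mu u_\mu(1)1_\mu$ has the value $1$ when $c_j=c'_j+1$ for all $j$, and $0$ otherwise. It is invertible in $\sS$, again by Lemma \ref{closed}.

For symmetric rational functions $F$ and $G$ in coloured sets, define
\begin{equation}\label{shuffle}
(F*G)(Z)=\sum_{Z=Z'\sqcup Z''}F(Z'')\,G(Z')\prod_{i=1}^n\om(Z''_i/Z'_i)\,\om(Z'_i/Z''_{i+1}).
\end{equation}
The sum is over the decompositions in which $Z''$ and $Z'$ have the degrees of $F$ and $G$. This product is associative. Let $\sA$ be the $\N^n$-graded $\sZ$-algebra generated under $*$ by all the $R_\al$. It does not depend on $r$.

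Suppose that $c\ge c'$ entrywise. An \emph{edge} of $(c,c')$ is a pair $e=(i,j)$ with $c'_j\le i<c_j$, and its colour is $i$. Put $e^+=(i+1,j)$. Let $F\in\sA$ have degree $\ga$, and suppose that there are $\ga_i$ edges of colour $i$ for each $i$. Label the variables of $F$ by the edges, periodically, and define
$$F^\flat(c,c')=\Big(F\prod_e\om(z_e/z_{e^+})^{-1}\Big)\Big|_{z_{(i,j)}=y_j}.$$
The product runs over the edges $e$ of colours $1,\dots,n$ for which $e^+$ is also an edge.

\begin{Prop}\label{product}
Let $f_k\in R_{\al^k}$ for $1\le k\le p$, and let $F=f_p*\dots*f_1$ have degree $\ga$. The value of $u_{\al^p}(f_p)\cdots u_{\al^1}(f_1)$ at $(c,c')$ is zero unless $c\ge c'$ and there are $\ga_i$ edges of each colour $i$. In that case $F^\flat(c,c')$ is well defined, and the value is
$$\kappa(c,c')\,F^\flat(c,c'),$$
where $\kappa(c,c')\ne0$ depends only on $(c,c')$. In particular, the maps $u_\al$ extend to an algebra homomorphism $\zeta:\sA\to\sS$.
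\end{Prop}
\begin{proof}
The value is the sum of $\prod_kf_k(Z^k)\Pi(c^k,c^{k-1})$ over all \emph{paths} $c'=c^0,\dots,c^p=c$ whose $k$-th step moves a set $Z^k$ of degree $\al^k$. This gives the vanishing assertion.

The function $F$ is a sum over the ways of distributing the edges among sets $Z^1,\dots,Z^p$, and each term is
\begin{equation}\label{term}
\prod_kf_k(Z^k)\prod_{k<l}\prod_{i=1}^n\om(Z^l_i/Z^k_i)\,\om(Z^k_i/Z^l_{i+1}).
\end{equation}
The only factors $\om$ whose arguments specialize to $1$ are the $\om(z_e/z_{e^+})$. Such a factor is present exactly when $e$ lies in an earlier set than $e^+$. Hence $F^\flat$ is well defined, and the terms that survive in it correspond bijectively to the paths.

Along a path, the variables staying at position $i+1$ in step $k$ are
$$V^k_{i+1}=Y_{i+1}(c')+\sum_{l<k}Z^l_i-\sum_{l\le k}Z^l_{i+1},$$
written as a formal sum. Extend $\om(\cdot/\cdot)$ bimultiplicatively to formal sums, deleting all factors $\om(1)$. Let $E=\sum_kZ^k$, which depends only on $(c,c')$. By \eqref{step}, the contribution of the path equals \eqref{term} times
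$$\kappa(c,c')=\prod_{i=1}^n\om\big(E_i/(Y_{i+1}(c')-E_{i+1})\big).$$
The assertion follows.
\end{proof}

A \emph{type} is a sequence $\ba=(\mu;\al^1,\dots,\al^p)$ with $\mu\in\Lambda(n,r)$ and $\al^k\in\N^n$. Put $R_\ba=R_{\al^p}\otimes\dots\otimes R_{\al^1}\otimes R_\mu$, with coloured sets of variables $Z^p,\dots,Z^1,Y$. Define a linear map $R_\ba\to\sS$ by
\begin{equation}\label{word}
\langle\ba;f_p\otimes\dots\otimes f_1\otimes g\rangle=u_{\al^p}(f_p)\cdots u_{\al^1}(f_1)\,g .
\end{equation}
Set $\al^0_i=\mu_{i+1}$ and $Z^0_i=Y_{i+1}$. We call $\ba$ \emph{normal} if $\al^{k+1}_{i+1}\le\al^k_i$ for all $i$ and all $0\le k<p$. Let $J_\ba\subseteq R_\ba$ be the ideal generated by the coefficients of $v^m$ in
\begin{equation}\label{J}
Z^k_i(v)/Z^{k+1}_{i+1}(v)\qquad(m>\al^k_i-\al^{k+1}_{i+1},\ \ 0\le k<p).
\end{equation}

For a path, let $M_k\subseteq\Z/r\Z$ be the set of indices that move in step $k$. The path is \emph{nested} if $M_1\supseteq\dots\supseteq M_p$. A pair with $0\le c_j-c'_j\le p$ for all $j$ is joined by a unique nested path of length $p$, namely the one with $M_k=\{j\mid c_j-c'_j\ge k\}$. This gives a bijection between the orbits $A$ of such pairs and the normal types $\ba$ of length $p$. Explicitly, $a_{i+k,i}=\al^k_{i+k-1}-\al^{k+1}_{i+k}$ for $0\le k\le p$, where $\al^{p+1}=0$. Evaluation along the nested path is a ring homomorphism $R_\ba\to R_A$, which we denote by $h\mapsto\bar h$.

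\begin{Lem}\label{divide}
If $\ba$ is not normal, then $J_\ba=R_\ba$. If $\ba$ is normal, then $h\mapsto\bar h$ induces an isomorphism $R_\ba/J_\ba\cong R_A$. It maps $R_{\al^p}\otimes\dots\otimes R_{\al^1}$ onto the subring of elements that do not involve the variables $y_j$ with $c_j=c'_j$.
\end{Lem}
\begin{proof}
If $\ba$ is not normal, then the constant term $1$ is one of the generators of $J_\ba$.

Suppose that $\ba$ is normal, and let $C$ be a commutative $\sZ$-algebra. A homomorphism $R_\ba/J_\ba\to C$ is a periodic family of polynomials $Z^k_i(v)\in C[v]$ such that $Z^{k+1}_{i+1}$ divides $Z^k_i$. Here $Z^k_i$ has degree $\al^k_i$, constant term $1$ and invertible top coefficient. Such a family is equivalent to the family of its successive quotients $Z^k_{i+k-1}/Z^{k+1}_{i+k}$ for $0\le k\le p$, where $Z^{p+1}=1$. The quotients form precisely a homomorphism $R_A\to C$. This proves the isomorphism. The same argument without $Z^0$ proves the last assertion.
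\end{proof}

\begin{Lem}\label{triangular}
Let $\ba$ be normal, with orbit $A$. Then $\langle\ba;h\rangle$ has the value $\bar h\,\Pi(c,c')$ at $(c,c')\in A$. Every other orbit $B$ in its support has $N(B)<N(A)$.
\end{Lem}
\begin{proof}
We have $|\al^1|\ge\dots\ge|\al^p|$. For a path of type $\ba$ with endpoints in $B$,
$$N(B)=\sum_{k,l}|M_k\cap M_l|\le\sum_{k,l}\min(|\al^k|,|\al^l|).$$
Equality holds exactly when the path is nested. Then $B=A$, and the path is determined by its endpoints. A nested path satisfies the hypothesis of \eqref{mono}, which gives the value.
\end{proof}

Let $\sS^+$ be the subalgebra of elements of $\sS$ supported on pairs with $c\ge c'$. Clearly $\rho\sS^+=\sS^+\rho$ and $\sS=\bigcup_m\rho^{-m}\sS^+$.

\begin{Coro}\label{basis}
The algebra $\sS^+$ is generated by $\Gamma$ and the $u_\al(f)$. The $\sZ$-module $\sS$ is free, with a basis indexed by the pairs $(A,f)$, where $A$ is an orbit and $f$ runs over a basis of $R_A$. A subset of this basis is a basis of $\sS^+$.
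\end{Coro}
\begin{proof}
If $c\ge c'$ on $A$, Lemmas \ref{divide} and \ref{triangular} give an element $\langle\ba;h\rangle$ with leading term $f\,\Pi$ at $A$. For any other $A$, multiply such an element by a negative power of $\rho$. This preserves the comparison of the values of $N$, because $\sum_{j=1}^r(c_j-c'_j)$ is constant on the support of $\langle\ba;h\rangle$. The resulting elements are linearly independent by triangularity. By Lemma \ref{lead} and induction on $N$, they span $\sS$, and those of the first kind span $\sS^+$.
\end{proof}

\section{The algebra $\bT(n,r)$}

\begin{Def}\label{T}
Let $\bT(n,r)$ be the $\sZ$-algebra generated by the elements of $\Gamma$, by elements $\bu_\al(f)$ for $\al\in\N^n$ and $f\in R_\al$, and by an element $\rho^{-1}$, subject to the following relations.
\begin{itemize}
\item[(R1)] The relations of $\Gamma$, and $\sum_\mu1_\mu=1$.
\item[(R2)] The map $f\mapsto\bu_\al(f)$ is $\sZ$-linear, $\bu_0(1)=1$, and $1_\la\bu_\al(f)1_\mu=0$ unless $\la_i=\mu_i-\al_i+\al_{i-1}$ for all $i$.
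\item[(R3)] $P_i(v)\,\bu_\al(f)=\bu_\al\big(f\,Z_{i-1}(v)/Z_i(v)\big)\,P_i(v)$.
\item[(R4)] The coefficient of $v^m$ in $\bu_\al\big(f/Z_i(v)\big)P_i(v)1_\mu$ is zero for $m>\mu_i-\al_i$.
\item[(R5)] $\sum_k\bu_{\bt^k}(g_k)\,\bu_{\al^k}(f_k)=0$ whenever $\sum_kg_k*f_k=0$ in $\sA$.
\item[(R6)] $\rho^{-1}$ is a two-sided inverse of $\rho=\sum_\mu\bu_\mu(1)1_\mu$.
\end{itemize}
Let $\bT^+$ be the algebra defined in the same way without $\rho^{-1}$ and (R6).
\end{Def}

These relations hold in $\sS$. For (R3) and (R4), note that a step satisfies $Y_i(c')=V_i\sqcup Z_i$ and $Y_i(c)=V_i\sqcup Z_{i-1}$. Relation (R5) follows from Proposition \ref{product}. We define elements $\langle\ba;h\rangle$ of $\bT^+$ by \eqref{word}, with $\bu$ in place of $u$.

\begin{Lem}\label{words}
The elements $\langle\ba;h\rangle$ span $\bT^+$.
\end{Lem}
\begin{proof}
By (R4) and Lemma \ref{divide}, the map $f\otimes g\mapsto\bu_\al(f)g$ on $R_\al\otimes R_\mu$ is zero unless $\al\le\mu$. When $\al\le\mu$, it factors through the ring $R_\al\otimes R_{\mu-\al}$ in the variables $Z$ and $V$. By (R2) and (R3), left multiplication by $P_i(v)$ corresponds to multiplication by $V_i(v)Z_{i-1}(v)$ in this ring. The top coefficient of the latter polynomial is invertible. Hence the span of the elements $\bu_\al(f)g$ is stable under left multiplication by $\Gamma$. So all factors from $\Gamma$ can be moved to the right.
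\end{proof}

Let $\Psi_{\bt,\al}:R_\bt\otimes R_\al\to\sA$ be the product map. Write $Z''$ and $Z'$ for the variables of $R_\bt$ and $R_\al$. Let $J_{\bt,\al}$ be the ideal generated by the coefficients of $v^m$ in $Z'_i(v)/Z''_{i+1}(v)$ for $m>\al_i-\bt_{i+1}$. The following straightening law is the only instance of (R5) that we need.

\begin{Prop}\label{straighten}
If $h\in J_{\bt,\al}$, then there are elements $h_{\bt'}\in R_{\bt'}\otimes R_{\al'}$ such that
$$\Psi_{\bt,\al}(h)=\sum_{\al'+\bt'=\al+\bt,\ |\bt'|<|\bt|}\Psi_{\bt',\al'}(h_{\bt'}).$$
\end{Prop}
\begin{proof}
Let $\ga=\al+\bt$, which we may assume is nonzero. We work in $\sS(n,|\ga|)$. Let $F$ be a sum of elements $\Psi_{\bt',\al'}(h')$ with $\al'+\bt'=\ga$. Then $\zeta(F)1_\ga$ is supported on the orbits $A_{\bt'}$ of the normal types $(\ga;\al',\bt')$ with $\al'+\bt'=\ga$. In $A_{\bt'}$ exactly $|\bt'|$ indices move twice, so $N(A_{\bt'})=|\ga|+2|\bt'|$.

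Suppose that $\zeta(F)1_\ga$ vanishes on all $A_{\bt'}$ with $|\bt'|>s$, and take $A_{\bt'}$ with $|\bt'|=s$. By Lemma \ref{lead}, the value there is $g\,\Pi$ with $g\in R_{A_{\bt'}}$. Lemma \ref{triangular} and Proposition \ref{product} give
\begin{equation}\label{recursion}
g=F^\flat\big/\Psi_{\bt',\al'}(1)^\flat .
\end{equation}
So $g$ does not involve the variables that stay fixed. By Lemma \ref{divide}, $g=\bar h_{\bt'}$ for some $h_{\bt'}\in R_{\bt'}\otimes R_{\al'}$. Subtract $\Psi_{\bt',\al'}(h_{\bt'})$ from $F$ for each such $\bt'$. By Lemma \ref{triangular}, the new $F$ satisfies the same hypothesis with $s-1$ in place of $s$.

Now start with $F=\Psi_{\bt,\al}(h)$. A path with steps of degrees $\al,\bt$ in which at least $|\bt|$ indices move twice is nested, and $h$ vanishes on every nested path. So we may begin with $s=|\bt|-1$. At the end we reach an $F$ with $\zeta(F)1_\ga=0$. On the orbit $A_0$ no index moves twice, so $F^\flat$ is $F$ evaluated at independent variables. Hence $F=0$.
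\end{proof}

Formula \eqref{recursion} computes the $h_{\bt'}$ recursively.

\begin{Prop}\label{span}
Fix $p\ge1$. For each normal type $\ba$ of length $p$, with orbit $A$, choose elements $h\in R_\ba$ whose images $\bar h$ form a basis of $R_A$. The resulting elements $\langle\ba;h\rangle$ span the same submodule of $\bT^+$ as all the elements \eqref{word} of length $p$.
\end{Prop}
\begin{proof}
Fix $\mu$ and $\al^1+\dots+\al^p$. There are then finitely many types, and we compare them by the lexicographic order on $(|\al^1|,\dots,|\al^p|)$. By Lemma \ref{divide} and descending induction, it suffices to show that, for $h\in J_\ba$, the element $\langle\ba;h\rangle$ is a combination of elements of larger types.

The part of $J_\ba$ given by $k=0$ in \eqref{J} maps to zero by (R4). The part given by $k\ge1$ is spanned by tensors whose factor in $R_{\al^{k+1}}\otimes R_{\al^k}$ lies in $J_{\al^{k+1},\al^k}$. Apply Proposition \ref{straighten} and (R5) to this factor. The result is a sum of elements in which $\al^1,\dots,\al^{k-1}$ are unchanged and $|\al^k|$ is larger.
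\end{proof}

\section{The isomorphism between $\bT(n,r)$ and $\sS(n,r)$}

\begin{Thm}\label{main}
For all $n,r\ge1$, the identity map of $\Gamma$ and the assignment $\bu_\al(f)\mapsto u_\al(f)$ define algebra isomorphisms
$$\bT^+\cong\sS^+\qquad\text{and}\qquad\bT(n,r)\cong\sS(n,r).$$
Thus, for every commutative ring $\kk$ and all units $q,t\in\kk$, relations {\rm(R1)--(R6)} give a presentation of $\sS(n,r)_\kk$.
\end{Thm}
\begin{proof}
The map $\bT^+\to\sS^+$ is surjective by Corollary \ref{basis}. By Lemma \ref{words}, any element of $\bT^+$ is a combination of elements \eqref{word}. Since $\bu_0(1)=1$, we may take them to have a common length $p$. The element then lies in the span of the elements chosen in Proposition \ref{span}. Their images are linearly independent by Lemma \ref{triangular}. Hence $\bT^+\cong\sS^+$.

It follows that $\rho\bT^+=\bT^+\rho$. So every element of $\bT(n,r)$ has the form $\rho^{-m}\xi$, where $\xi$ comes from $\bT^+$. If this element maps to zero, then $\xi=0$. Surjectivity follows from $\sS=\bigcup_m\rho^{-m}\sS^+$. Finally, presentations are preserved by base change.
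\end{proof}

\begin{Coro}
The $\sZ$-algebra $\sS(n,r)$ is finitely presented.
\end{Coro}
\begin{proof}
The commutative algebra $\Gamma$ is Noetherian and finitely presented. The $\Gamma$-bimodule $\mathcal V=\bigoplus_{\al\le\mu}R_\al\otimes R_{\mu-\al}$ from the proof of Lemma \ref{words} is finitely generated and projective as a right module. So its tensor algebra over $\Gamma$ is finitely presented. By Theorem \ref{main}, we obtain $\sS$ from this tensor algebra by identifying the summands with $\al=0$ with $\Gamma$, killing the kernel of $\mathcal V\otimes_\Gamma\mathcal V\to\sS$, and inverting $\rho$. That kernel is a finitely generated right $\Gamma$-module.
\end{proof}

\begin{Rem}
Suppose that $\sum_{w\in\mathfrak S_r}t^{\ell(w)}$ is invertible in $\kk$. Then $\sS(1,r)_\kk$ is the spherical double affine Hecke algebra of $GL_r$, and the $u_\al(1)$ are the Macdonald operators.

If $t=1$, then $\Pi=1$, and Corollary \ref{basis} identifies $\sS(n,r)_\kk$ with the algebra of all elements of $\sD$ with Laurent polynomial entries over $\kk$. This algebra is $(M_n(C)^{\otimes r})^{\mathfrak S_r}$, where $C$ is the quantum torus with parameter $q$. At $q=t=1$ it is the two-variable analogue of the algebra presented in \cite{FL}.
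\end{Rem}

\section{The algebra $\sS(n,r)$ as a quotient of quantum toroidal $\gl_n$}

In this section $\kk$ is a field and $q,t\in\kk^\times$ satisfy \eqref{star}. In particular, none of $q$, $t$, $qt^{-n}$ is a root of unity. All algebras are base changed to $\kk$. By Corollary \ref{basis}, $\sS^+_\kk$ is still a subalgebra of $\sS_\kk$.

Let $\ep_j\in\N^n$ be the unit vector of colour $j$. We identify $R_{\ep_j}$ with $\kk[x^{\pm1}]$, using the coloured set $X$ with $X_j=\{x\}$.

Let $\ga=\bt+\ep_j$. Adding $x$ to the variables $Z$ of $R_\bt$ makes $R_\bt[x^{\pm1}]$ an $R_\ga$-algebra. For $g\in R_\bt[x^{\pm1}]$ put
\begin{equation}\label{theta}
\theta_j(g)=\Psi_{\bt,\ep_j}\big(g\,Z_{j+1}(x^{-1})\big)
=\sum_xg\;\om(Z_j/x)\prod_{y\in Z_{j+1}}(t-y/x).
\end{equation}
In the sum, $x$ runs over the $\ga_j$ variables of colour $j$, and $Z$ is the coloured set of the remaining variables.

\begin{Lem}\label{unit}
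Each $\theta_j$ is $R_\ga$-linear with values in $R_\ga$. If $\ga\ne0$, then $R_\ga$ is the sum of the images of the $\theta_j$ with $\ga_j>0$. Hence $\sA_\kk$ is generated by the $R_{\ep_j}$.
\end{Lem}
\begin{proof}
We have $R_\bt[x^{\pm1}]=R_\ga[x]/(\chi(x))$, where $\chi$ is the monic polynomial whose roots are the $\ga_j$ variables of colour $j$. The functional $\tau(b)=\sum_xb/\chi'(x)$ takes values in $R_\ga$, and the pairing $\tau(bb')$ is perfect. Now $\theta_j(g)=\tau(x^{\ga_j-1}g\varphi_j)$, where
$$\varphi_j=\prod_{y\in Z_j}(1-ty/x)\prod_{y\in Z_{j+1}}(t-y/x).$$
So the image of $\theta_j$ is an ideal. If it lies in a maximal ideal $\mathfrak m$, then $\varphi_j$ vanishes at every point above $\mathfrak m$.

Suppose that this happens for all $j$ with $\ga_j>0$. Over an algebraic closure, $\mathfrak m$ gives a nonempty set of pairs (colour, value). This set is stable under $(i,x)\mapsto(i+n,qx)$, with finitely many orbits. The vanishing of the $\varphi_j$ says that with each $(i,x)$ it contains $(i,x/t)$ or $(i+1,tx)$. Following these moves, we eventually return to an orbit already visited. If the cycle has $a$ moves of the first kind and $nb$ moves of the second kind, then $t^{nb-a}=q^b$. This contradicts \eqref{star}. The last assertion follows by induction on $|\ga|$.
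\end{proof}

Write $X_i^\pm(v)=\prod_{z\in X_i}(1-z^{\pm1}v)$. Let $\delta_{i,j}$ be the Kronecker symbol modulo $n$. Put $\varepsilon=\om(q^{-1})$ if $n=1$, and $\varepsilon=1$ if $n\ge2$. By \eqref{star}, $\varepsilon\ne0$.

\begin{Def}\label{U}
The \emph{quantum toroidal algebra} $\bU$ of $\gl_n$ is generated by elements $e_j(g)$ and $f_j(g)$, linear in $g\in\kk[x^{\pm1}]$, by elements $k_i^{\pm1}$, and by the coefficients of series $P_i^\pm(v)$ with constant term $1$. The indices lie in $\Z$, with $k_{i+n}=k_i$, $P^\pm_{i+n}(v)=P_i^\pm(q^{\pm1}v)$, $e_{j+n}(g(x))=e_j(g(qx))$ and $f_{j+n}(g(x))=f_j(g(qx))$. The relations are as follows.
\begin{itemize}
\item[(U1)] The $k_i$ and the coefficients of the $P_i^\pm(v)$ commute.
\item[(U2)] $k_ie_j(g)k_i^{-1}=t^{\delta_{i,j+1}-\delta_{i,j}}e_j(g)$, $\ k_if_j(g)k_i^{-1}=t^{\delta_{i,j}-\delta_{i,j+1}}f_j(g)$, and
\begin{align*}
P^\pm_i(v)\,e_j(g)&=e_j\big(gX^\pm_{i-1}(v)/X^\pm_i(v)\big)P^\pm_i(v),\\
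P^\pm_i(v)\,f_j(g)&=f_j\big(gX^\pm_i(v)/X^\pm_{i-1}(v)\big)P^\pm_i(v).
\end{align*}
\item[(U3)] For $1\le i,j\le n$, the element $(1-t)\varepsilon\,[f_i(x^l),e_j(x^m)]$ equals $\delta_{i,j}$ times the coefficient of $z^{-l-m}$ in $\psi_i^+(z)-\psi_i^-(z)$, where
$$\psi_i^+(z)=k_{i+1}\frac{P^+_i(t/z)P^+_{i+1}(1/tz)}{P^+_i(1/z)P^+_{i+1}(1/z)},\qquad
\psi_i^-(z)=k_i\frac{P^-_i(z/t)P^-_{i+1}(tz)}{P^-_i(z)P^-_{i+1}(z)}.$$
\item[(U4)] Each of the assignments $g\mapsto e_j(g)$ and $g\mapsto f_{-j-1}(g(x^{-1}))$, for $g\in R_{\ep_j}$, extends to an algebra homomorphism $\sA_\kk\to\bU$.
\end{itemize}
\end{Def}

\begin{Rem}\label{serre}
This is the shuffle form of the quantum toroidal algebra, with trivial central charge. Since $t$ and $qt^{-n}$ are not roots of unity, the $P_i^\pm$ can be recovered from the usual currents $\psi_i^\pm$ and the $k_i$.

Let $\kk=\mathbb Q(q,t)$ and $n\ge3$, and put $e_i(z)=\sum_me_i(x^m)z^{-m}$. Negu\c t \cite{Ne} proved that the shuffle algebra is presented by the Drinfeld--Serre relations. In our normalization these say that $e_i(z)$ and $e_j(z')$ commute for distinct nonadjacent colours, and that
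\begin{gather*}
(z-tz')e_i(z)e_i(z')=(tz-z')e_i(z')e_i(z),\\
(z-z')e_{i+1}(z)e_i(z')=(z-tz')e_i(z')e_{i+1}(z),\\
\operatorname{Sym}\big(e_{i+1}e_ie_i-(1+t)e_ie_{i+1}e_i+t\,e_ie_ie_{i+1}\big)=0,\\
\operatorname{Sym}\big(e_{i+1}e_{i+1}e_i-(1+t)e_{i+1}e_ie_{i+1}+t\,e_ie_{i+1}e_{i+1}\big)=0.
\end{gather*}
Here $\operatorname{Sym}$ symmetrizes in the two variables of the repeated current. The customary normalization is reached by adjoining roots of $q$ and $t$, rescaling the variables, and twisting the product by a bicharacter. For $n=1,2$ the quadratic and cubic defining relations are given in \cite{NSS}, and for $n=1$ one obtains the elliptic Hall algebra \cite{Sc}. These results serve only to put (U4) in its familiar form. They are not used below.
\end{Rem}

\begin{Lem}\label{hom}
There is an algebra homomorphism $\zeta_r:\bU\to\sS(n,r)_\kk$ with
$$k_i\mapsto\sum_\mu t^{\mu_i}1_\mu,\qquad P_i^\pm(v)\mapsto\sum_\mu\prod_{y\in Y_i}(1-y^{\pm1}v)1_\mu,\qquad e_j(g)\mapsto u_{\ep_j}(g).$$
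It sends $f_j(g)$ to the matrix which moves one variable $x$ from position $j+1$ to position $j$, with value $g(x)\Pi$.
\end{Lem}
\begin{proof}
The last matrix lies in $\sS$ by Lemma \ref{closed}. We check the relations in $\sD$ and then specialize. Relations (U1) and (U2) are clear, and the first half of (U4) is Proposition \ref{product}. The substitutions $c_j\mapsto-c_{-j}$ and $y_j\mapsto y_{-j}^{-1}$ define an automorphism of $\sD$. It preserves $\Pi$ and takes the image of $e_j(g)$ to that of $f_{-j-1}(g(x^{-1}))$. This gives the second half of (U4).

For (U3), first suppose that the two factors move different indices modulo $r$. Then the two orders give the same value by \eqref{mono}. They can move the same index only if $i=j$, and the corresponding terms are diagonal. Put $\psi(z)=\om(z/Y_{i+1})\om(Y_i/z)$. The diagonal entry of $(1-t)\varepsilon f_i(x^l)e_i(x^m)$ is the sum of the residues of $z^{l+m}\psi(z)\,dz/z$ at the points of $Y_i$. The diagonal entry of $(1-t)\varepsilon\,e_i(x^m)f_i(x^l)$ is minus the sum of its residues at the points of $Y_{i+1}$. The expansions of $\psi$ at $\infty$ and $0$ are the images of $\psi_i^+$ and $\psi_i^-$. So (U3) follows from the residue theorem.
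\end{proof}

\begin{Thm}\label{toroidal}
Assume \eqref{star}. For all $n,r\ge1$, the map $\zeta_r:\bU\to\sS(n,r)_\kk$ is surjective, and its kernel is generated by the relations
\begin{itemize}
\item[(C1)] $k_1\cdots k_n=t^r$ and $(k_i-1)(k_i-t)\cdots(k_i-t^r)=0$;
\item[(C2)] $P_i^+(v)1_\mu=a_{i,\mu_i}v^{\mu_i}P_i^-(v^{-1})1_\mu$ for $\mu\in\Lambda(n,r)$.
\end{itemize}
Here $1\le i\le n$, $P_i^+(v)=\sum_ma_{i,m}v^m$, and $1_\mu$ is the idempotent, defined modulo {\rm(C1)}, on which each $k_i$ acts as $t^{\mu_i}$.
\end{Thm}

We prove the theorem in three lemmas. Let $\bar\bU$ be the quotient of $\bU$ by (C1) and (C2). Both relations hold in $\sS_\kk$, so $\zeta_r$ factors through $\bar\bU$.

Relation (C2) says that $P_i^+(v)1_\mu$ is a polynomial of degree at most $\mu_i$ with invertible coefficient $a_{i,\mu_i}1_\mu$, and that it determines $P_i^-(v)1_\mu$. So there is a homomorphism from $\Gamma$ onto the Cartan part of $\bar\bU$, sending $P_i$ to $P_i^+$. Let $\bu_\al(f)\in\bar\bU$ be the image of $f\in R_\al$ under the first map in (U4). Let $B$ be the subalgebra generated by $\Gamma$ and these elements.

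Relations (R1), (R2) and (R5) hold in $B$. So does (R3), by (U2) and Lemma \ref{unit}, because multiplication by $Z_{i-1}(v)/Z_i(v)$ respects the product \eqref{shuffle}.

We use notation analogous to \eqref{word} for words in $\bu$, $e$ and $f$. For instance, $\langle\bu_\bt e_j;h\rangle$ is defined for $h\in R_\bt\otimes R_{\ep_j}\otimes R_\mu$. A series $P_i(v)$ inserted in a word can be moved to the right end by (U2) and (R3). Doing so multiplies $h$ by a series.

\begin{Lem}\label{B}
Relation {\rm(R4)} holds in $\bar\bU$, and $\zeta_r$ induces an isomorphism $B\cong\sS_\kk^+$.
\end{Lem}
\begin{proof}
We prove (R4) for $\bu_\ga$ by induction on $|\ga|$. The case $\ga=0$ follows from (C2).

Let $\ga=\ep_j$. Work modulo the largest ideal annihilated by $h\mapsto\langle e_j;h\rangle$. Inserting $P_i(v)$ on either side of $e_j$ shows that $Y_i(v)$ and $Y_i(v)X_{i-1}(v)/X_i(v)$ are polynomials. Only $i=j$ needs attention. In that case $Y_j(x^{-1})X_{j-1}(x^{-1})=0$. The second factor is $1$ or $1-q^{-1}$, so it is a unit. Hence $X_j(v)=1-xv$ divides $Y_j(v)$. Here and below, the degree bound for a quotient follows because the divisor has an invertible top coefficient.

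Now let $\ga=\bt+\ep_j$ with $\bt\ne0$. By Lemma \ref{unit}, it suffices to treat
$$\bu_\ga(\theta_j(g))1_\mu=\langle\bu_\bt e_j;\,g\,Z_{j+1}(x^{-1})\rangle .$$
Work modulo the largest ideal annihilated by $h\mapsto\langle\bu_\bt e_j;h\rangle$. By induction, both
$$Q(v)=Y_i(v)/X_i(v)\qquad\text{and}\qquad Q'(v)=Q(v)X_{i-1}(v)/Z_i(v)$$
are polynomials, and $Q$ has degree at most $\mu_i-\delta_{i,j}$. We must show that $Z_i(v)$ divides $Z_{j+1}(x^{-1})Q(v)$. This is clear if $i\not\equiv j+1$ modulo $n$, since then $X_{i-1}(v)=1$. If $i=j+1$, then
$$Z_i(x^{-1})\,Q(v)=Z_i(v)\Big(Q(v)-Q'(v)\,\frac{Z_i(v)-Z_i(x^{-1})}{1-xv}\Big),$$
and the fraction is a polynomial. This proves (R4).

We now have a surjection $\bT^+_\kk\to B$. Its composite with $\zeta_r$ is the isomorphism of Theorem \ref{main}. The last assertion follows.
\end{proof}

By (U3) and Lemma \ref{unit}, $[f_j(g),\bu_\al(f)]\in B$. Hence
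\begin{equation}\label{swap}
\langle f_j\bu_\al;h\rangle\equiv\langle\bu_\al f_j;h\rangle\pmod B
\qquad\text{for }h\in\kk[x^{\pm1}]\otimes R_\al\otimes R_\mu .
\end{equation}
For $\al\le\mu$, let $V_i(v)$ be the truncation of $Y_i(v)/Z_i(v)$ in degrees at most $\mu_i-\al_i$.

\begin{Lem}\label{down}
If $\al\le\mu$, then $\langle f_j\bu_\al;h\,V_{j+1}(x^{-1})\rangle\in B$ for all $h$. Moreover, $\rho f_j(g)\in B$.
\end{Lem}
\begin{proof}
Work modulo the largest ideal that is mapped into $B$ by the two maps in \eqref{swap}. Relation (R4) in the word $f_j\bu_\al$ gives $Y_{j+1}(v)/Z_{j+1}(v)=V_{j+1}(v)$. Relation (R4) in the word $\bu_\al f_j$ then shows that $V_{j+1}(v)X_{j+1}(v)/X_j(v)$ is a polynomial. So $V_{j+1}(x^{-1})X_{j+1}(x^{-1})=0$. The second factor is $1$ or $1-q$. This proves the first assertion.

The element $\rho f_j(g)1_\mu$ is either zero or $\bu_\nu(1)f_j(g)1_\mu$, where $\nu=\mu+\ep_j-\ep_{j+1}$. By \eqref{swap}, the latter is congruent modulo $B$ to $f_j(g)\bu_\nu(1)1_\mu$. If $n\ge2$, then $\nu_j>\mu_j$, so this element is zero by (R4). If $n=1$, then $\nu=\mu$ and $V_{j+1}=1$, so it lies in $B$ by the first assertion.
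\end{proof}

\begin{Lem}\label{inverse}
The element $\rho$ has a left inverse in $\bar\bU$.
\end{Lem}
\begin{proof}
We show that $\bu_\al(R_\al)R_\mu\subseteq\bar\bU\rho$ for all $\al\le\mu$, by descending induction on $\al$. The case $\al=0$ is the lemma. For $\al=\mu$ we have $\bu_\mu(R_\mu)R_\mu\subseteq\Gamma\rho$, since this holds in $\sS^+_\kk\cong B$.

Let $\al\ne\mu$, and choose $j$ with $\al_j<\mu_j$. Consider
$$\xi=\langle f_j\bu_{\al+\ep_j};\,h\,V_{j+1}(x^{-1})\rangle,$$
where $V$ is formed with respect to $\al+\ep_j$. By induction, $\xi\in\bar\bU\rho$. By Lemma \ref{down}, $\xi\in B$, so we may compute it in $\sS^+_\kk$.

If $f_j$ moves a variable that $\bu_{\al+\ep_j}$ left in place, then $V_{j+1}(x^{-1})$ vanishes. So $f_j$ must return a variable $x$ that has just moved, and $\zeta_r(\xi)$ is supported on steps of degree $\al$. For such a step, let $Z$ be the set of variables that move, and let $V\sqcup X$ be the set of those that stay. By \eqref{step}, the product of the two factors $\Pi$ along the path is $\om(x/V_{j+1})\,\om(V_j/x)$ times the factor $\Pi$ of the step. Therefore the value of $\zeta_r(\xi)$ is
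$$\Pi\cdot\sum_xh\;\om(V_j/x)\prod_{y\in V_{j+1}}(t-y/x).$$
This is $\Pi\cdot\theta_j(h)$, where $\theta_j$ is the operator \eqref{theta} for $\ga=\mu-\al$, extended $R_\al$-linearly.

The polynomials $Z_i(v)$ and $V_i(v)$ can be recovered by division from $X_i(v)$, $Z_i(v)X_i(v)$ and $Y_i(v)$. So $h$ runs over all of $R_\al\otimes R_{\ga-\ep_j}[x^{\pm1}]$. By Lemma \ref{unit}, as $j$ and $h$ vary, the elements $\theta_j(h)$ span $R_\al\otimes R_{\mu-\al}$. Hence the elements $\xi$ span $\bu_\al(R_\al)R_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{toroidal}]
By Lemmas \ref{B} and \ref{inverse}, the image of $\zeta_r$ contains $\sS^+_\kk$ and $\rho^{-1}$. So $\zeta_r$ is surjective.

The algebra $\bar\bU$ is generated by $B$ and the $f_j(g)$. We have $\rho B=B\rho$ by Lemma \ref{B}, and $\rho f_j(g)\in B$ by Lemma \ref{down}. So for each $\xi\in\bar\bU$ there is an $m$ with $\rho^m\xi\in B$. If $\zeta_r(\xi)=0$, then $\rho^m\xi=0$ by Lemma \ref{B}, and hence $\xi=0$ by Lemma \ref{inverse}.
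\end{proof}

\begin{Coro}
Assume \eqref{star}. For all $n,r\ge1$, the modules over $\sS(n,r)_\kk$ are exactly the $\bU$-modules on which {\rm(C1)} and {\rm(C2)} hold. If $n\ge r$, this category is equivalent to the category of $\sH_\kk$-modules.
\end{Coro}
\begin{proof}
The first assertion is Theorem \ref{toroidal}. Since $t$ is not a root of unity, each $x_\mu$ is an invertible multiple of an idempotent. So $\sS(n,r)_\kk$ is the endomorphism algebra of the projective module $\bigoplus_\mu x_\mu\sH_\kk$. If $n\ge r$, then some $x_\mu$ equals $1$, and this module is a generator.
\end{proof}

\end{document}
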